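\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\op}{\boldsymbol{\rho}}
\newcommand{\opgam}{\boldsymbol{\gamma}}
\newcommand{\opp}{\boldsymbol{p}}
\newcommand{\Wh}{\mathrm{W}_{2,\hbar}}
\newcommand{\init}{\mathrm{in}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\Tr}{Tr}

\title[A short proof of enhanced stability]{A Short Proof of Enhanced Stability in Quantum Optimal Transport: From Hartree to Vlasov--Poisson}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the almost-optimal stability estimate of Iacobelli and Lafleche [arXiv:2401.05773] between solutions of the Hartree and Vlasov--Poisson equations with bounded densities. It consists of a pointwise bound on the Coulomb kernel, the Cauchy--Schwarz inequality and the linear Gr\"onwall lemma. We recover their inequality, with the same constants, when the bound on the densities is constant or varies slowly in time. When it varies quickly, an explicit extra factor appears. A counterexample shows that in this case the original statement does need a correction.
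\end{abstract}

\maketitle

\section{Introduction}

\subsection{General overview}

This article concerns the rate at which the Hartree dynamics approaches the Vlasov--Poisson dynamics as $\hbar\to0$. Iacobelli and Lafleche \cite{IL} showed that, as long as the position densities remain bounded, an initial error of order $\sqrt\hbar$ in the Golse--Paul pseudometric remains of order at most $\sqrt\hbar^{\,1-\eps}$ for every $\eps>0$. Our purpose is to derive their estimate from linear inequalities alone.

\subsection{The Vlasov equation}

Fix $\kappa\in\R$ and let $K(x)=\kappa/(4\pi|x|)$ on $\R^3$. The classical state is a probability density $f(t,x,\xi)$ on $\R^6$ solving
\begin{equation}\label{eq:Vlasov}
\partial_tf+\xi\cdot\nabla_xf+E_f\cdot\nabla_\xi f=0,\qquad E_f=-\nabla K*\rho_f,\qquad \rho_f=\int_{\R^3} f\dd\xi .
\end{equation}
If $\rho_f$ is bounded, locally uniformly in time, so is $E_f$. It is then classical that $f$ is transported by characteristics (see \cite{Loeper} or \cite[Section~2.2]{HM}). That is, the equations
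\begin{equation}\label{eq:Newton}
x_t=x+\int_0^t\xi_\tau\dd\tau,\qquad \xi_t=\xi+\int_0^tE_f(\tau,x_\tau)\dd\tau
\end{equation}
define a volume-preserving flow $Z_t:z=(x,\xi)\mapsto(x_t,\xi_t)$, and $f(t)\circ Z_t=f^\init$.

\subsection{The Hartree equation}

Let $h=2\pi\hbar$. We denote the quantum position variable by $y$ and set $\opp=-i\hbar\nabla_y$. The quantum state is an operator $\op\ge0$ on $L^2(\R^3)$ with $h^3\Tr\op=1$. Its position density is $\rho(y)=h^3\op(y,y)$, and it solves
\begin{equation}\label{eq:Hartree}
i\hbar\,\partial_t\op=[H,\op],\qquad H=\tfrac12|\opp|^2+V,\qquad V=K*\rho .
\end{equation}
If $\rho$ is bounded, locally uniformly in time, so are $V$ and $E_{\op}=-\nabla V$. Then $\op(t)=U_t\op^\init U_t^*$, where the unitary propagator $U_t$ of $H$ is given by the Dyson series. This series also converges in $\Sigma=\{\psi\in H^1:y\psi\in L^2\}$, on which $V$ and the free group act boundedly. Duhamel's formula and the relations $[y,H]=i\hbar\opp$, $[\opp,H]=i\hbar E_{\op}$ give Heisenberg's equations on $\Sigma$:
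\begin{equation}\label{eq:Heisenberg}
U_t^*yU_t=y+\int_0^tU_\tau^*\opp\,U_\tau\dd\tau,\qquad
U_t^*\opp\,U_t=\opp+\int_0^tU_\tau^*E_{\op}(\tau,y)U_\tau\dd\tau .
\end{equation}

\subsection{Previous results}

The limit from \eqref{eq:Hartree} to \eqref{eq:Vlasov} was obtained without a rate by Lions and Paul \cite{LiP}. Golse and Paul \cite{GP} introduced the pseudometric used here, together with the transport of couplings by the two dynamics, and treated Lipschitz forces. Lafleche \cite{Lafleche} reached the Coulomb force by means of Loeper's estimates \cite{Loeper}. The almost-optimal rate of \cite{IL} comes from adding Iacobelli's kinetic Wasserstein distance \cite{Iacobelli}, a method developed further in \cite{IJ,JR}.

The proof in \cite{IL} splits the difference of the forces in two. One part is handled by Loeper's $\dot H^{-1}$ inequality, which rests on optimal maps and displacement interpolation. The other is handled by a log-Lipschitz estimate, a concave majorant and Jensen's inequality. A weight is then defined implicitly in terms of the unknown, and a nonlinear differential inequality is solved in two regimes. None of these steps is needed below. Lemma~\ref{lem:force} bounds the whole difference of the forces by an affine function of the position error, and our weight is an explicit function of time.

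Several ingredients are borrowed. Writing the difference of the forces as one integral against a coupling goes back to Dobrushin \cite{Dobrushin}. Miot \cite{Miot} and Holding and Miot \cite{HM} did this for the Coulomb force with a linear cost, keeping positions and velocities separate. Pointwise kernel bounds like \eqref{eq:kernel} are common in mean-field limits \cite{HJ}, and the algebra behind ours is that of \cite[Lemma~A.1]{IL}. Lazarovici and Pickl \cite{LaP} weighted positions by the square root of the logarithm of a fixed cut-off. Our cut-off moves, along a profile which appears in \cite{HM,Iacobelli} as the solution of a nonlinear equation. What we add is that Schur's test can replace Loeper's inequality for the quadratic cost, and that prescribing the cut-off in advance makes the whole argument linear.

\subsection{Notation}

We write $r_+=\max(r,0)$ and $\ln_+r=(\ln r)_+$. The norm of $L^\infty$ is denoted by $\|\cdot\|_\infty$, and $F(a)=a/(4\pi|a|^3)$, so that $E_f=\kappa F*\rho_f$ and $E_{\op}=\kappa F*\rho$.

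\subsection{Quantum optimal transport pseudometrics}

Following \cite{GP}, a coupling of $f$ and $\op$ is a measurable family of operators $\opgam(z)\ge0$, $z=(x,\xi)\in\R^6$, with $h^3\Tr\opgam(z)=f(z)$ and $\int\opgam(z)\dd z=\op$. Let $\Psi(z,y,y')$ be the integral kernel of $h^{3/2}\opgam(z)^{1/2}$, which is a unit vector of $L^2(\R^{12})$. The cost of $\opgam$ is
\begin{equation}\label{eq:cost}
\int_{\R^6}h^3\Tr\big((|x-y|^2+|\xi-\opp|^2)\,\opgam(z)\big)\dd z
=\|(x-y)\Psi\|_{L^2}^2+\|(\xi-\opp)\Psi\|_{L^2}^2 ,
\end{equation}
and $\Wh(f,\op)^2$ is the infimum of the cost over all couplings. By the uncertainty principle, it is at least $3\hbar$.

\section{Main results}

Throughout, $f$ and $\op$ are solutions of \eqref{eq:Vlasov} and \eqref{eq:Hartree} such that
\[
C_\infty(t)=\max(1,|\kappa|)\,\max\big(1,\|\rho_f(t)\|_\infty,\|\rho(t)\|_\infty\big)
\]
is locally bounded. (The definition in \cite{IL} has $\kappa$, which should be read as $|\kappa|$.) We set $W(t)=\Wh(f(t),\op(t))$ and assume that $w=W(0)$ is finite.

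The hypotheses of \cite{IL} are more restrictive. There, $f^\init$ satisfies the conditions of \cite[Theorem~2]{Pallard}, as bounded compactly supported data do, and
\begin{equation}\label{eq:hyp}
h^3\Tr(|\opp|^{16}\op^\init)\quad\text{and}\quad\|(1+|\opp|^4)\op^\init\|_{L^2\to L^2}
\end{equation}
are bounded uniformly in $\hbar$. These conditions ensure that $C_\infty$ is locally bounded \cite{Pallard,IZL}, and that it is bounded uniformly in $\hbar$ for short times \cite{Lafleche}.

Given a bound $C(t)\ge C_\infty(t)$ and $\eps\in(0,1)$, let
\[
\Lambda(t)=\int_0^t\sqrt{C(\tau)}\dd\tau,\qquad
\Lambda_\eps(t)=2\Lambda(t)+\frac{1-\eps}{\eps}\,\Lambda(t)^2 .
\]
The main theorem of \cite{IL}, Theorem~2.4 there, is the inequality
\begin{equation}\label{eq:IL}
W(t)<C(t)^{1/6}C(0)^{1/3}\max\big(\tfrac5\eps\,w^{1-\eps},3w\big)\,e^{\Lambda_\eps(t)},
\end{equation}
stated with $C=C_\infty$. We prove it in the following form, which accounts for the variation of $C$.

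\begin{theorem}\label{thm:main}
Let $C\ge C_\infty$ be a function of bounded variation on $[0,T]$, and let $\Theta(t)$ be the total variation of $\ln C$ on $[0,t]$. Then, for all $\eps\in(0,1)$ and $t\in[0,T]$,
\begin{equation}\label{eq:main}
W(t)<C(t)^{1/6}C(0)^{1/3}\max\big(\tfrac5\eps\,w^{1-\eps},3w\big)\,e^{\Lambda_\eps(t)}\,e^{\Theta(t)/3-\Lambda(t)/2}.
\end{equation}
In particular, \eqref{eq:IL} holds whenever $\Theta(t)\le\frac32\Lambda(t)$. It always holds for the constant $C=\sup_{[0,T]}C_\infty$.
\end{theorem}

The last factor in \eqref{eq:main} improves on \eqref{eq:IL} when $C$ varies slowly, and weakens it when $C$ varies quickly. It cannot be dropped, because the statement of \cite{IL}, read literally, is false.

\begin{prop}\label{prop:counter}
Let $\kappa=1$ and $\eps=1/2$. There are initial data satisfying the hypotheses of \cite{IL}, a value $\hbar\in(0,1)$ and a time $t>0$ for which \eqref{eq:IL} fails with $C=C_\infty$.
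\end{prop}

The time dependence is lost in \cite[Lemma~3.4]{IL}, where a length depending on $C_\infty(t)$ is not differentiated and the weight is treated as nondecreasing. Proposition~\ref{prop:counter} is proved in the appendix and plays no part in the proof of Theorem~\ref{thm:main}.

\begin{remark}
The convergence rates of \cite{IL} are unaffected. Let $C=\sup_{[0,T]}C_\infty$, $w\le1$ and $s=\sqrt{|\ln w|}$. Since $(s-\Lambda)_+^2\ge s^2-2s\Lambda$, Inequality~\eqref{eq:sharp} below gives
\[
W(t)\le\sqrt C\,(2s+3)\,w\,e^{(2s+3/2)\sqrt C\,t}.
\]
If $w=O(\sqrt\hbar)$ and $C$ is bounded uniformly in $\hbar$, this is the rate $\sqrt\hbar\,e^{O(\sqrt{|\ln\hbar|})}$ of \cite[Remark~2.1]{IL}. Moreover, the right-hand side is $o(w^{1-\eps})$ as $w\to0$. Hence \eqref{eq:IL} holds with $C=C_\infty$, however this function varies, once $w$ is below a threshold depending only on $\eps$, $T$ and $\sup_{[0,T]}C_\infty$.
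\end{remark}

\section{Linear stability estimates}

\subsection{Heuristics in the classical case}

This subsection is only motivation. Let $X$ and $P$ be the quadratic mean distances in position and in velocity between two families of characteristics, with densities of order one. The part of the Coulomb force coming from distances below $e^{-m^2}$ has size $e^{-m^2}$, and the rest has Lipschitz constant of order $m^2$. Thus $X'\le P$ and $P'\lesssim m^2X+e^{-m^2}$, so $mX+P$ grows at a rate of order $m$. If $m$ decreases at a suitable constant speed, the cut-off $e^{-m^2}$ grows at the same rate. The quotient $e^{m^2}(mX+P)$ should then satisfy a linear inequality whose coefficients do not involve $m$.

\subsection{Quantum case}

We begin with the only estimate on the force that we need.

\begin{lem}\label{lem:force}
Let $\nu$ be a probability measure on $\R^3_x\times\R^3_y$ whose marginals have densities $\rho_1,\rho_2\le M$, where $M\ge1$. Then, for every $\ell\ge0$,
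\[
\|F*\rho_1(x)-F*\rho_2(y)\|_{L^2(\nu)}\le M\big((4\ell+1)\,\|x-y\|_{L^2(\nu)}+4e^{-\ell}\big).
\]
\end{lem}

\begin{proof}
Let $\delta=e^{-\ell}$, $G(a)=\mathbf 1_{|a|\ge\delta}/(4\pi|a|^3)$ and $S(a)=\mathbf 1_{|a|<\delta}/(2\pi|a|^2)$. For $a,b\neq0$,
\begin{equation}\label{eq:kernel}
|F(a)-F(b)|\le|a-b|\,\big(G(a)+G(b)\big)+S(a)+S(b).
\end{equation}
Indeed, suppose $|a|\le|b|$. If $|a|<\delta$, the left-hand side is at most $2|F(a)|=S(a)$. Otherwise, we use
\[
4\pi|F(a)-F(b)|=\frac{\big||a|a-|b|b\big|}{|a|^2|b|^2}
\le|a-b|\,\frac{|a|+|b|}{|a|^2|b|^2}
\le|a-b|\Big(\frac1{|a|^3}+\frac1{|b|^3}\Big),
\]
where the equality is checked by squaring. Using $\rho_i\le M$ for $|a|\le1$ and $\int\rho_i=1$ for $|a|>1$, we get
\[
S*\rho_i\le2M\delta,\qquad G*\rho_i\le M\ell+\tfrac1{4\pi}.
\]
Write $\omega=(x,y)$ and $D(\omega)=|x-y|$. The kernel $k(\omega,\omega')=G(x-x')+G(y-y')$ is symmetric, and $\int k(\omega,\omega')\dd\nu(\omega')\le N:=M(2\ell+\frac12)$. Integrating \eqref{eq:kernel} with $a=x-x'$ and $b=y-y'$ against $\mathrm d\nu(\omega')$ gives
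\[
|F*\rho_1(x)-F*\rho_2(y)|\le4M\delta+ND(\omega)+\int k(\omega,\omega')D(\omega')\dd\nu(\omega').
\]
By Cauchy--Schwarz, the square of the last term is at most $N\int k(\omega,\omega')D(\omega')^2\dd\nu(\omega')$. By symmetry, the integral of this quantity in $\omega$ is at most $N^2\|D\|_{L^2(\nu)}^2$ (this is Schur's test). The right-hand side therefore has norm at most $4M\delta+2N\|D\|_{L^2(\nu)}$.
\end{proof}

Next we transport a coupling as in \cite{GP}. Working with $\Psi$ reduces the computation to the triangle inequality.

\begin{lem}\label{lem:dynamics}
Let $\opgam$ be a coupling of $f^\init$ and $\op^\init$ with finite cost. There are locally Lipschitz functions $X,P\ge0$ such that $X(0)^2+P(0)^2$ is the cost of $\opgam$, $W\le X+P$ at all times and, for almost every $t$ and all $\ell\ge0$,
\begin{equation}\label{eq:system}
X'\le P,\qquad P'\le C_\infty\big((4\ell+1)X+4e^{-\ell}\big).
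\end{equation}
\end{lem}

\begin{proof}
Let $\Psi$ be as in \eqref{eq:cost} and $\Psi_t=U_t\Psi$, where $U_t$ acts in the variable $y$. Define
\[
X(t)=\|(x_t-y)\Psi_t\|_{L^2},\qquad P(t)=\|(\xi_t-\opp)\Psi_t\|_{L^2}.
\]
The formula $\opgam_t(Z_t(z))=U_t\opgam(z)U_t^*$ defines a coupling of $f(t)$ and $\op(t)$ with cost $X^2+P^2$, so $W\le X+P$. Since $\opgam$ has finite cost, $\Psi(z,\cdot,y')\in\Sigma$ for almost every $(z,y')$. Subtracting \eqref{eq:Heisenberg} from \eqref{eq:Newton} gives
\begin{align*}
U_t^*(x_t-y)\Psi_t&=(x-y)\Psi+\int_0^tU_\tau^*(\xi_\tau-\opp)\Psi_\tau\dd\tau,\\
U_t^*(\xi_t-\opp)\Psi_t&=(\xi-\opp)\Psi+\int_0^tU_\tau^*\big(E_f(\tau,x_\tau)-E_{\op}(\tau,y)\big)\Psi_\tau\dd\tau .
\end{align*}
The fields are bounded and $U_t$ is unitary. Hence $P$, and then $X$, are finite and locally Lipschitz, and almost everywhere
\[
X'\le P,\qquad P'\le\big\|\big(E_f(t,x_t)-E_{\op}(t,y)\big)\Psi_t\big\|_{L^2}.
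\]
Let $\nu$ be the law of $(x_t(z),y)$ under the probability measure $|\Psi_t|^2\dd z\dd y\dd y'$. Its marginals are $\rho_f(t)$ and $\rho(t)$, and $\|x-y\|_{L^2(\nu)}=X(t)$. Lemma~\ref{lem:force} now gives \eqref{eq:system}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Define
\[
s=\sqrt{\ln_+(1/w)},\qquad m(t)=(s-\Lambda(t))_+,\qquad A(t)=C(t)^{1/6}C(0)^{1/3}e^{\Theta(t)/3}.
\]
For constant $C$, we simply have $A=\sqrt C$. In general, $\Theta\pm\ln C$ are nondecreasing, hence so are $A$ and $A/\sqrt C$, and $A\ge\sqrt C\ge1$. With $X$ and $P$ as in Lemma~\ref{lem:dynamics}, set
\[
u=e^{m^2}(\alpha X+\beta P),\qquad \beta=1/A,\qquad\alpha=(2m+1)\sqrt C\,\beta .
\]
The weights $\alpha$ and $\beta$ are nonincreasing, so
\[
u(t)-u(0)\le\int_0^t\Big(\alpha\,(e^{m^2}X)'+\beta\,(e^{m^2}P)'\Big)\dd\tau .
\]
We have $(m^2)'=-2m\sqrt C$ and $4m^2+1\le(2m+1)^2$. By \eqref{eq:system} with $\ell=m^2$, the integrand is thus at most
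\[
-2m\sqrt C\,u+e^{m^2}\big(\alpha P+(2m+1)^2C\beta X\big)+4C\beta
=\sqrt C\,u+4C\beta\le\sqrt C\,(u+4).
\]
Gr\"onwall's lemma gives $u+4\le(u(0)+4)\,e^{\Lambda}$. Moreover,
\[
W\le Ae^{-m^2}u,\qquad u(0)\le(2s+2)\,e^{s^2}\sqrt{X(0)^2+P(0)^2}.
\]
We take the infimum over $\opgam$, note that $e^{s^2}w=\max(1,w)$, and use $6r^2-4<3r^3$ with $r=e^{\Lambda/2}$. This yields
\begin{equation}\label{eq:sharp}
W<A\,\max(1,w)\,e^{-(s-\Lambda)_+^2}\,\big(2s\,e^{\Lambda}+3e^{3\Lambda/2}\big).
\end{equation}

It remains to bring in $\eps$. If $w\ge1$, then $s=0$ and \eqref{eq:sharp} reads $W<3Aw\,e^{3\Lambda/2}$, which implies \eqref{eq:main}. If $w<1$, let $a=\min(s,\Lambda)$ and $d=\eps s-a$. Then
\[
(s-\Lambda)_+^2=(s-a)^2=(1-\eps)\Big(s^2-\frac{a^2}\eps\Big)+\frac{d^2}\eps
\ge(1-\eps)\Big(s^2-\frac{\Lambda^2}\eps\Big)+d^2,
\]
while $\eps s\,e^{-d^2}=(a+d)\,e^{-d^2}\le\Lambda+\frac12\le e^{\Lambda/2}$. Since $e^{-s^2}=w$, Inequality~\eqref{eq:sharp} gives
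\[
W<A\,\Big(\frac2\eps+3\Big)\,w^{1-\eps}\,e^{\Lambda_\eps-\Lambda/2},
\]
and \eqref{eq:main} follows because $2/\eps+3\le5/\eps$.
\end{proof}

\appendix
\section{A counterexample with a rapidly varying density}

We prove Proposition~\ref{prop:counter}. A classical cloud is made to focus so quickly that $\Lambda$ stays bounded, while a fixed fraction of its kinetic energy becomes potential energy. At fixed $\hbar$, the quantum cloud cannot focus as much, and it keeps its kinetic energy.

We use the theorem of Bardos and Degond \cite{BD} in the following form: \emph{if $0\le g_0\in C_c^\infty(\R^6)$ and $\mu>0$ is small enough, then \eqref{eq:Vlasov} with initial datum $\mu g_0$ has a global classical solution $g$, and $(1+\tau)^3\|\rho_g(\tau)\|_\infty$ is bounded for $\tau\ge0$.}

\begin{proof}[Proof of Proposition~\ref{prop:counter}]
\emph{Step 1: the classical solutions.} Take such a solution $g\ne0$. The symmetry $g\mapsto\lambda^{-1}g(\lambda\tau,x,\xi/\lambda)$ multiplies the mass by $\lambda^2$. We may therefore assume that $g$ has mass one and that $\|\rho_g(\tau)\|_\infty\le B(1+\tau)^{-3}$ for some $B\ge1$.

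Let $v(\tau)=(\int|\xi|^2g(\tau))^{1/2}$. The energy $v^2+\int\rho_g\,K*\rho_g$ is conserved. Its second term is positive at $\tau=0$ and is $O(\|\rho_g(\tau)\|_\infty^{1/3})$, so it tends to zero. Hence $v(\tau)\to v_\infty>v(0)$ as $\tau\to\infty$. For $n\ge1$, the function
\[
f_n(t,x,\xi)=n^{3/2}g\big(n-n^{3/2}t,\;nx,\;-n^{-1/2}\xi\big),\qquad0\le t\le t_n:=n^{-1/2},
\]
solves \eqref{eq:Vlasov}. Its initial datum is a bounded, compactly supported probability density, and
\begin{equation}\label{eq:fn}
\|\rho_{f_n}(t)\|_\infty\le\frac{Bn^3}{(1+n-n^{3/2}t)^3},\qquad
\Big(\int|\xi|^2f_n(t)\Big)^{1/2}=\sqrt n\;v(n-n^{3/2}t).
\end{equation}

\emph{Step 2: the quantum data.} Let $\psi(y)=(\pi\hbar)^{-3/4}e^{-|y|^2/(2\hbar)}$. For any function $\phi$ and $z=(x,\xi)$, write $\phi_z(y)=e^{i\xi\cdot y/\hbar}\phi(y-x)$. Set
\[
\op_n^\init=\int_{\R^6}h^{-3}f_n^\init(z)\,|\psi_z\rangle\langle\psi_z|\dd z .
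\]
The integrand is a coupling of cost $3\hbar$, so $w\le\sqrt{3\hbar}$. The position density is $\rho_n(0)=\rho_{f_n}(0)*\psi^2\le B$.

For each $n$, the quantities \eqref{eq:hyp} are bounded uniformly in $\hbar\le1$ (larger values of $\hbar$ play no role). The first is a Gaussian moment averaged over a compact set of $z$. For the second, $(1+|\opp|^4)\psi_z$ is a combination of the functions $(\opp^j\psi)_z$, where $j$ is a multi-index with $|j|\le4$, with coefficients polynomial in $\xi$. The norms $\|\opp^j\psi\|_{L^2}$ are bounded. It then suffices to note that, for bounded $b$, the operator $h^{-3}\int b(z)|\phi_z\rangle\langle\psi_z|\dd z$ has norm at most $\|b\|_\infty\|\phi\|_{L^2}$. This follows from Cauchy--Schwarz and the Plancherel identity $h^{-3}\int|\langle\phi_z,\chi\rangle|^2\dd z=\|\phi\|_{L^2}^2\|\chi\|_{L^2}^2$.

\emph{Step 3: the quantum density.} Let $\op_n$ be the corresponding solution of \eqref{eq:Hartree}, with potential $V$, propagator $U_t$ and density $\rho_n(t)=\int f_n^\init(z)|U_t\psi_z|^2\dd z$. As in \cite{CM}, we use the Wiener norm $\|\phi\|_{\cA}=\|\widehat\phi\|_{L^1}$, where $\widehat\phi(\eta)=\int e^{-2i\pi\eta\cdot y}\phi(y)\dd y$. This norm is submultiplicative, dominates $\|\phi\|_\infty$ and is preserved by the free group. Moreover, $\|\psi_z\|_\cA=(\pi\hbar)^{-3/4}$ for every $z$.

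We have $\widehat V=\widehat\rho_n/(4\pi^2|\eta|^2)$ and $|\widehat\rho_n|\le1$, so $\|V\|_\cA\le1+\|\rho_n\|_\cA$. The function $\|V\|_\cA$ is also locally bounded in time, because $\|\widehat\rho_n\|_{L^2}\le\|\rho_n\|_\infty^{1/2}$ is. With $I(t)=\int_0^t\|V\|_\cA\dd\tau$, the Dyson series gives $\|U_t\psi_z\|_\cA\le(\pi\hbar)^{-3/4}e^{I/\hbar}$. Consequently,
\[
I'\le1+\|\rho_n\|_\cA\le1+(\pi\hbar)^{-3/2}e^{2I/\hbar}.
\]
Let $B_\hbar=1+e^2(\pi\hbar)^{-3/2}$, which does not depend on $n$. As long as $I\le\hbar$, we have $I'\le B_\hbar$. Hence $I\le\hbar$ and $\|\rho_n\|_\infty\le B_\hbar$ on $[0,\hbar/B_\hbar]$.

\emph{Step 4: comparison.} Fix $\hbar\le1/3$ and let $n\to\infty$, so that $t_n\to0$. By Step~3, the fields $E_{\op_n}$ are bounded on $[0,t_n]$ uniformly for large $n$. By \eqref{eq:Heisenberg}, the quantity $q_n=(h^3\Tr(|\opp|^2\op_n))^{1/2}$ thus satisfies $q_n(t_n)=q_n(0)+o(1)$. The triangle inequality in \eqref{eq:cost} shows that $|q_n-(\int|\xi|^2f_n)^{1/2}|\le W$. Applying this at times $0$ and $t_n$, and using \eqref{eq:fn}, we find
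\[
W(t_n)\ge\sqrt n\,\big(v(n)-v(0)\big)-\sqrt{3\hbar}-o(1).
\]
On the other hand, with $C=C_\infty$ and $n$ large, Step~2, Step~3 and \eqref{eq:fn} give
\[
C(0)\le B,\qquad C(t_n)\le Bn^3,\qquad\Lambda(t_n)\le2\sqrt B+t_n\sqrt{B_\hbar}\le3\sqrt B .
\]
The right-hand side of \eqref{eq:IL} at time $t_n$, with $\eps=1/2$, is therefore at most
\[
10\,\sqrt B\,e^{6\sqrt B+9B}\,(3\hbar)^{1/4}\,\sqrt n .
\]
Neither $B$ nor $v_\infty-v(0)$ depends on $\hbar$. Choose $\hbar$ so small that the coefficient of $\sqrt n$ above is less than $v_\infty-v(0)$. Then \eqref{eq:IL} fails at time $t_n$ for all large $n$.
\end{proof}

\end{document}
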